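# A Linear-Vertex Kernel for Split Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernelization measures how far an instance of a hard graph problem can be shrunk in polynomial time. In Split Vertex Deletion we are given a graph $G$ and an integer $k$, and ask whether deleting at most $k$ vertices leaves a graph that can be partitioned into a clique and an independent set. The best kernel known for this problem has $O(k^2)$ vertices, while the known lower bound only excludes $O(k^{1-\varepsilon})$ vertices. In this paper we close the gap.

We give a deterministic kernel with at most $65k$ vertices, which drops to $(26+\varepsilon)k$ when combined with a known approximation algorithm. The kernel is an induced subgraph of the input and preserves the optimum exactly. It can be stored in $O(k^2)$ bits, and this exponent is optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

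The result is a special case of a general theorem. A labeling problem with pairwise constraints has a linear-vertex kernel whenever any two partial solutions disagree on a bounded number of vertices.

## 1 Introduction

A *split graph* is a graph whose vertex set can be partitioned into a clique and an independent set. The Split Vertex Deletion problem asks whether a graph can be made split by removing at most $k$ vertices. It is NP-complete [16] and contains Vertex Cover as a special case. We study its kernels: polynomial-time algorithms that replace an input by an equivalent one whose size depends only on $k$.

Split graphs are exactly the graphs without an induced $2K_2$, $C_4$ or $C_5$ [11]. The problem is therefore a special case of 5-Hitting Set, and general methods give a kernel with $O(k^4)$ vertices [1]. Ghosh et al. [12] reduced this to $O(k^3)$ vertices, and Agrawal, Gupta, Jain and Krithika [2] to $O(k^2)$. To our knowledge the latter is the best previous bound.

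In the other direction, kernels of bitsize $O(k^{2-\varepsilon})$ are unlikely to exist [2, 8]. Since a graph on $O(k)$ vertices can already hold $\Theta(k^2)$ bits, this leaves a factor $k$ between the upper and lower bounds on the number of vertices. Our main result (Theorem 8) shows that the lower bound gives the right exponent.

A natural way to shrink an instance is to keep $k+O(1)$ witnesses for each of $O(k)$ local choices, so that some witness survives every solution. This is inherently quadratic. We instead keep a constant number of witnesses per choice. They do not make a bad choice infeasible, but they make it unprofitable.

Suppose that $X$ is an approximate solution, and fix a split partition of $G-X$. Any other solution places at most two vertices of $G-X$ on the opposite side. Apart from these two *guests*, every vertex outside $X$ is simply a constraint on the $2|X|$ ways of placing a vertex of $X$ on one of the two sides. If there were no guests, a matching between placements and constraints would identify the redundant vertices.

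The difficulty is that any vertex can become a guest, and that a guest may force the deletion of the very witnesses we kept. We resolve this by combining a matching that has additive surplus with a marking procedure of bounded depth.

The argument only uses that the constraints are pairwise and that two solutions rarely disagree. We present it in this generality (Theorem 7), and obtain linear-vertex kernels for deletion to pseudo-split graphs and to split edge-colorings as well. Because our kernels are induced subgraphs, they also bound the order of critical graphs. For example, every minimal graph that needs $k$ deletions to become split has at most $13k$ vertices.

**Related work.** Cygan and Pilipczuk [7] solve Split Vertex Deletion in time $O(1.2738^k k^{O(\log k)}+n^3)$. Lokshtanov et al. [17] gave a randomized $(2+\varepsilon)$-approximation, and Drescher, Fiorini and Huynh [9] a deterministic one. Among other implicit hitting set problems, Cluster Vertex Deletion has a linear-vertex kernel, due to Bessy et al. [3].

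Several of our ingredients are standard. Representing each vertex by one copy per side is the usual reduction of the problem to Vertex Cover. The fact that two split partitions differ in few vertices is used in [12], and underlies the sparse–dense partitions of Feder et al. [10]. Lemma 3 is an additive form of the crown decomposition [5]; additive expansion has been used for kernelization by Koana, Nichterlein and Wünsche [15]. Lemma 4 is a weak form of a classical fact on bipartite graphs with positive surplus [18]. We include proofs of both lemmas.

## 2 Preliminaries

We write $[q]:=\{1,\dots,q\}$. Hall's theorem is used in its algorithmic form: in polynomial time we can find either a matching that saturates one side of a bipartite graph, or a subset of that side with fewer neighbors than elements.

### 2.1 Graphs

All graphs are finite, simple and undirected. For $U\subseteq V(G)$, the subgraph induced by $U$ is $G[U]$, and $G-U:=G[V(G)\setminus U]$.

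A *split partition* of $G$ is a partition of $V(G)$ into a clique and an independent set, either of which may be empty. Such a partition can be found in polynomial time when it exists [14]. We let $\operatorname{sd}(G)$ denote the minimum size of a set $S$ such that $G-S$ is split.

### 2.2 Parameterized complexity

A *generalized kernel* of size $f(k)$ for a parameterized problem is a polynomial-time algorithm that maps each instance $(x,k)$ to an equivalent instance of some fixed problem, with bitsize and parameter at most $f(k)$. It is a *kernel* if the two problems are the same. We refer to [6] for background.

## 3 Kernel for rigid labeling problems

In Section 3.1 we define the labeling problems to which our kernel applies. In Section 3.2 we separate the choices that must be examined in full from those that are never profitable. Section 3.3 gives the reduction rule and proves it safe. In Section 3.4 we bound the size of the result and derive the kernels.

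### 3.1 Labeling systems

**Definition 1 (Labeling system).** A *labeling system* with $q$ parts consists of a finite set $V$ of vertices and a symmetric, irreflexive *conflict* relation on the set $V\times[q]$ of *labels*. We call $(v,i)$ a label of $v$, and require that distinct labels of the same vertex conflict.

A *labeling* of $U\subseteq V$ is a conflict-free set of labels of vertices in $U$. It is *complete* if it contains a label of every vertex of $U$. The *deficiency* of $U$ is
$$\operatorname{def}(U):=\min\{\,|U|-|T| : T \text{ is a labeling of } U\,\}.$$

The system is *$g$-rigid* if for any two labelings, at most $g$ vertices receive a label in both and receive different labels.

Restricting a labeling to a subset gives a labeling of that subset. Hence $\operatorname{def}(U)\le\operatorname{def}(V)$ for all $U\subseteq V$.

To a graph $G$ we associate the following system with two parts. For distinct vertices $u$ and $v$:

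- the labels $(u,1)$ and $(v,1)$ conflict if $uv\notin E(G)$;
- the labels $(u,2)$ and $(v,2)$ conflict if $uv\in E(G)$.

The only other conflicts are those between the two labels of one vertex.

**Observation 2.** *This system is 2-rigid, and $\operatorname{def}(U)=\operatorname{sd}(G[U])$ for all $U\subseteq V(G)$.*

*Proof.* A labeling is precisely a split partition of an induced subgraph. The clique of one labeling and the independent set of another share at most one vertex, and there are two such intersections. ∎

For Sections 3.2 and 3.3 we fix constants $q,g\ge1$, a $g$-rigid system on $V$ with $q$ parts, a set $X\subseteq V$, and a complete labeling of $B:=V\setminus X$. We use the following notation.

- The label of $b\in B$ in the fixed labeling is its *home label* $h(b)$. For $Y\subseteq B$ we write $h(Y):=\{h(b):b\in Y\}$.
- All other labels of vertices in $B$ are *guest labels*.
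- $L:=X\times[q]$ is the set of labels of vertices in $X$.
- For a label $\lambda$ and a set $Y\subseteq B$, we let $K_Y(\lambda):=\{b\in Y: h(b)\text{ conflicts with }\lambda\}$. For a set $L'$ of labels, $K_Y(L'):=\bigcup_{\lambda\in L'}K_Y(\lambda)$.

Three facts are immediate. Home labels do not conflict with each other. If $\lambda$ is a guest label of $b\in Y$, then $b\in K_Y(\lambda)$. Finally, by rigidity, every labeling contains at most $g$ guest labels.

### 3.2 Decomposition with additive surplus

We split $L$ into two classes. The labels in one class conflict with few vertices in total. Those in the other class conflict with so many vertices that using them does not pay off, even with the help of $g$ guests.

**Lemma 3.** *In polynomial time we can compute partitions $L=L_0\cup L_1$ and $B=B_0\cup B_1$ such that*

1. *$K_{B_0}(L_1)=\emptyset$,*
2. *$|K_{B_0}(L')|\ge|L'|+g$ for every nonempty $L'\subseteq L_0$, and*
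3. *$|B_1|\le g\,|L_1|$.*

*Proof.* Start with $L_0=L$ and $B_0=B$. As long as some nonempty $L'\subseteq L_0$ violates (2), move $L'$ to $L_1$ and move $K_{B_0}(L')$ to $B_1$. This maintains (1). It also maintains (3), since the number of vertices moved is at most $|L'|+g-1\le g|L'|$. The process stops after at most $|L|$ steps, and then (2) holds.

It remains to find a violating set efficiently. For $\lambda\in L_0$, define a bipartite graph $\Gamma_\lambda$ as follows. Its left side consists of $L_0$ together with $g$ extra copies of $\lambda$, and its right side is $B_0$. Each label, and each copy of it, is adjacent to the vertices whose home label it conflicts with.

Suppose that $\Gamma_\lambda$ has no matching saturating its left side. Hall's theorem then gives a set of left vertices with fewer neighbors than elements. If $L'$ is the set of labels underlying this set, then the set has at most $|L'|+g$ elements, so $L'$ violates (2).

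Conversely, if $\Gamma_\lambda$ has such a matching, then (2) holds for every $L'$ that contains $\lambda$. It therefore suffices to test each $\lambda\in L_0$. ∎

The set $B_0$ may be very large, but property (2) is already witnessed by a small part of it.

**Lemma 4.** *In polynomial time we can compute a set $W_0\subseteq B_0$ with $|W_0|\le(g+1)|L_0|$, such that $|K_{W_0}(L')|\ge|L'|+g$ for every nonempty $L'\subseteq L_0$.*

*Proof.* By Lemma 3(2) and Hall's theorem there is a matching $M_0$ of $L_0$ into $B_0$. For the same reason, every graph $\Gamma_\lambda$ has a matching that saturates its left side. We can obtain such a matching $M_\lambda$ from $M_0$ by $g$ augmentations.

An augmentation leaves all matched vertices matched. Hence $M_\lambda$ covers the vertices of $B_0$ covered by $M_0$, and exactly $g$ others. Let $W_0$ consist of all vertices of $B_0$ covered by $M_0$ or by some $M_\lambda$. Then $|W_0|\le|L_0|+g|L_0|$.

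Given a nonempty $L'\subseteq L_0$, choose $\lambda\in L'$. The matching $M_\lambda$ sends $L'$ and the $g$ copies of $\lambda$ to distinct vertices of $K_{W_0}(L')$. ∎

### 3.3 Reduction rule

We next choose witnesses for the guest labels. Call a guest label $\lambda$ *heavy* if $|K_{B_0}(\lambda)|\ge g$, and *light* otherwise. For each guest label we fix a set $w(\lambda)\subseteq K_{B_0}(\lambda)$ as follows.

- If $\lambda$ is light, then $w(\lambda):=K_{B_0}(\lambda)$.
- If $\lambda$ is heavy, then $w(\lambda)$ consists of exactly $g$ vertices of $K_{B_0}(\lambda)$. If $\lambda$ is a label of a vertex in $B_0$, we take that vertex to be one of them.

A vertex displaced by a light label may itself become a guest, so it needs witnesses of its own. Rigidity limits the length of such chains. Define $A_0:=B_1$, and for $0\le j<g-1$ let
$$A_{j+1}:=\bigcup\{\,w(\lambda):\lambda\text{ is a light guest label of a vertex in }A_j\,\}.$$
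The set of *marked* vertices is
$$W:=W_0\ \cup\ \bigcup\{\,w(\lambda):\lambda\text{ is a guest label of a vertex in }A_0\cup\dots\cup A_{g-1}\,\}.$$
Note that $W\subseteq B_0$.

**Reduction rule 1.** *Remove the set $Z:=B_0\setminus W$. The remaining vertices are $U:=X\cup B_1\cup W$.*

The following lemma shows that the rule is safe, and that solutions can be lifted without loss.

**Lemma 5.** *Given a labeling $T$ of $U$, we can compute in polynomial time a labeling $T'$ of $U$ such that $|T'|\ge|T|$ and $T'\cup h(Z)$ is a labeling of $V$. Consequently, $\operatorname{def}(U)=\operatorname{def}(V)$.*

*Proof.* Let $L':=T\cap L_0$, and let $M:=\{b\in W:h(b)\notin T\}$. Since $T$ is conflict-free, we have $K_W(\lambda)\subseteq M$ for every $\lambda\in T$.

We define the *reached* labels as the smallest set of guest labels in $T$ that satisfies the following two conditions.

- Every guest label in $T$ of a vertex in $B_1$ is reached.
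- If $\lambda$ is reached and light, then every guest label in $T$ of a vertex in $K_{B_0}(\lambda)$ is reached.

**Claim.** *If $\lambda$ is reached, then $w(\lambda)\subseteq W$.*

*Proof.* Take a shortest sequence $\lambda_0,\dots,\lambda_j=\lambda$ showing that $\lambda$ is reached. Here $\lambda_0$ is a label of a vertex in $B_1$. For each $i<j$, the label $\lambda_i$ is light and $\lambda_{i+1}$ is a label of a vertex in $w(\lambda_i)$.

The members of this sequence are distinct guest labels in $T$, so $j\le g-1$. By induction, $\lambda_i$ is a label of a vertex in $A_i$ for all $i\le j$. Hence $w(\lambda)$ was marked. ⌟

We distinguish two cases.

*Case 1: $L'\ne\emptyset$, or some reached label is heavy.* We first show that
$$|M|\ge|L'|+g. \tag{1}$$
If $L'\neq\emptyset$, this follows from $K_{W_0}(L')\subseteq M$ and Lemma 4. Otherwise there is a heavy reached label $\lambda$. By the claim, its $g$ witnesses lie in $K_W(\lambda)\subseteq M$, which proves (1).

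Obtain $T'$ from $T$ by removing $L'$ and all guest labels, and then adding $h(M)$. We remove at most $|L'|+g$ labels and add $|M|$ new ones, so $|T'|\ge|T|$ by (1).

The set $T'\cup h(Z)$ consists of $h(B_0)$ and a subset of $T$ that contains only home labels and labels from $L_1$. That subset is conflict-free. A label in $h(B_0)$ conflicts with no home label, and by Lemma 3(1) it conflicts with no label in $L_1$. Hence $T'\cup h(Z)$ is a labeling.

*Case 2: $L'=\emptyset$ and all reached labels are light.* Let
$$Q:=\bigcup\{\,K_{B_0}(\lambda):\lambda\text{ is reached}\,\}.$$
By the claim, $Q\subseteq W$. Obtain $T'$ from $T$ by removing all guest labels that are not reached, and then adding $h(W\setminus Q)$.

Consider a removed label, and let $b$ be its vertex. We have $b\notin B_1$ and $b\notin Q$, since otherwise the label would be reached. Thus $b\in W\setminus Q$. The label $h(b)$ was not in $T$, but it is in $T'$. Distinct removed labels belong to distinct vertices, so $|T'|\ge|T|$.

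The set $T'\cup h(Z)$ consists of $h(B_0\setminus Q)$ and a subset of $T$ that contains only home labels, labels from $L_1$, and reached labels. As in Case 1, a label in $h(B_0\setminus Q)$ conflicts with no label of the first two kinds. By the definition of $Q$, it conflicts with no reached label. Hence $T'\cup h(Z)$ is a labeling.

In both cases, $T'\cup h(Z)$ leaves at most $|U|-|T|$ vertices of $V$ unlabeled. This gives $\operatorname{def}(V)\le\operatorname{def}(U)$, and the reverse inequality holds for every subset of $V$. ∎

### 3.4 Analysis of the kernelization

**Lemma 6.** *There is a constant $c=c(q,g)$ such that $|U|\le c|X|$. If $q=g=2$, then $|U|\le13|X|$.*

*Proof.* Each vertex has fewer than $q$ guest labels, and each guest label has at most $g$ witnesses. Therefore $|A_j|\le(qg)^j|B_1|$, and
$$|W\setminus W_0|\le|B_1|\sum_{j=1}^{g}(qg)^j.$$
By Lemmas 3 and 4 we have $|B_1|\le g|L_1|$ and $|W_0|\le(g+1)|L_0|$. Since $|L_0|+|L_1|=q|X|$, the first statement follows.

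Now let $q=g=2$, and consider a vertex of $B_1$ with its unique guest label $\lambda$.

- If $\lambda$ is heavy, it causes two vertices to be marked and adds nothing to $A_1$.
- If $\lambda$ is light, then $w(\lambda)$ is empty or consists of a single vertex $z\in A_1$. The guest label of $z$ has at most two witnesses, and $z$ is one of them.

So every vertex of $B_1$ accounts for at most two marked vertices. We obtain
$$|U|\le|X|+3|B_1|+|W_0|\le|X|+6|L_1|+3|L_0|\le13|X|. \qquad∎$$

So far we have assumed that $X$ is given. The reduction rule itself can be used to find such a set.

**Theorem 7.** *Fix $q,g\ge1$. Given a $g$-rigid labeling system on $V$ with $q$ parts, we can compute in polynomial time a set $U\subseteq V$ with $\operatorname{def}(U)=\operatorname{def}(V)$ and $|U|=O(\operatorname{def}(V))$.*

*Proof.* Let $c$ be the constant of Lemma 6. We process the vertices one at a time. Throughout, the processed vertices are partitioned into sets $X$ and $B$, and we maintain a complete labeling of $B$. Initially both sets are empty.

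To process a vertex $v$, consider the system restricted to $B\cup\{v\}$, which is again $g$-rigid. Apply Reduction rule 1 to it, with $\{v\}$ in the role of $X$. The result is a set $U_v$ that contains $v$ and has at most $c$ vertices. Test by exhaustive search whether $U_v$ has a complete labeling.

- If it does, Lemma 5 yields a complete labeling of $B\cup\{v\}$, and we add $v$ to $B$.
- If it does not, we move all of $U_v$ to $X$ and restrict the labeling to the vertices that remain in $B$.

The sets moved to $X$ are pairwise disjoint, and every labeling of $V$ misses a vertex in each of them. At the end we therefore have $|X|\le c\operatorname{def}(V)$. One more application of Reduction rule 1, now to the whole system, gives a set $U$ with $|U|\le c^2\operatorname{def}(V)$. By Lemma 5 it has the same deficiency as $V$. ∎

For split graphs we can use known approximations to obtain explicit constants.

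**Theorem 8.** *Split Vertex Deletion has a kernel with at most $65k$ vertices. For every fixed $\varepsilon>0$ it has a kernel with at most $(26+\varepsilon)k$ vertices. Unless it rejects the input, the kernel outputs an induced subgraph $G'$ of $G$ with $\operatorname{sd}(G')=\operatorname{sd}(G)$, and leaves $k$ unchanged. Every solution for $G'$ can be turned in polynomial time into a solution for $G$ that is no larger.*

*Proof.* Greedily compute a maximal collection of vertex-disjoint induced copies of $2K_2$, $C_4$ and $C_5$, and let $X$ be the union of their vertex sets. By the characterization in [11], the graph $G-X$ is split and $|X|\le5\operatorname{sd}(G)$. If $|X|>5k$, we reject.

Otherwise, compute a split partition of $G-X$ and use it as the home labeling in the system of Observation 2. Apply Reduction rule 1 and output $(G[U],k)$. Lemma 5 gives $\operatorname{sd}(G[U])=\operatorname{sd}(G)$, as well as the lifting of solutions. Lemma 6 gives $|U|\le13|X|\le65k$.

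For the second bound we use the result of [9]: for each fixed $\delta>0$, a deterministic polynomial-time algorithm finds a set $X$ such that $G-X$ is split and $|X|\le(2+\delta)\operatorname{sd}(G)$. We take $\delta=\varepsilon/13$, reject if $|X|>(2+\delta)k$, and otherwise proceed as before. ∎

Call a graph $G$ *critical* if $\operatorname{sd}(G-v)<\operatorname{sd}(G)$ for every vertex $v$.

**Corollary 9.** *Every critical graph $G$ has at most $13\operatorname{sd}(G)$ vertices.*

*Proof.* Apply Reduction rule 1 with an optimal solution $X$. Since $\operatorname{sd}(G[U])=\operatorname{sd}(G)$, criticality forces $U=V(G)$. The bound now follows from Lemma 6. ∎

The linear order of growth is best possible. For $k\geq1$, a disjoint union of $k+1$ edges is critical and needs exactly $k$ deletions.

We give two further applications. A graph is *pseudo-split* if it has no induced $2K_2$ or $C_4$. A complete graph whose edges are colored from $[t]$ is *$t$-split* if its vertices can be partitioned into sets $V_1,\dots,V_t$ such that all edges inside $V_i$ have color $i$. Such colorings are studied in [13], and the case $t=2$ corresponds to split graphs.

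**Corollary 10.** *Deleting at most $k$ vertices to obtain a pseudo-split graph has a kernel with $O(k)$ vertices. For every fixed $t\ge2$, so does deleting at most $k$ vertices to obtain a $t$-split coloring.*

*Proof.* By [4, 19], a graph is pseudo-split if and only if its vertices can be partitioned into a clique $C$, an independent set $I$ and a set $S$ with the following property. The set $S$ is empty or induces a $C_5$, every vertex of $S$ is adjacent to all of $C$, and no vertex of $S$ has a neighbor in $I$.

Use seven parts: one for $C$, one for $I$, and one for each position on the cycle. Two labels of distinct vertices conflict if they claim the same position on the cycle, or if the adjacency of the two vertices contradicts the description above.

Every pseudo-split induced subgraph has a complete labeling. Conversely, the graph induced by the labeled vertices of any labeling is pseudo-split: we can add new vertices for the unused positions on the cycle, and the class is closed under induced subgraphs. Two labelings disagree on at most two vertices that lie in $C\cup I$ in both. At most ten further vertices occupy a position on the cycle in one of them. So the system is 12-rigid.

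For $t$-split colorings use $t$ parts. For distinct vertices $u$ and $v$, let $(u,i)$ conflict with $(v,i)$ when the edge $uv$ does not have color $i$. For $i\ne j$, at most one vertex lies in part $i$ of one labeling and in part $j$ of another. So this system is $t(t-1)$-rigid.

In both cases, the deficiency of a vertex set equals the minimum number of deletions for the instance it induces. We apply Theorem 7. If $|U|>c^2k$, the deficiency exceeds $k$ and we reject. Otherwise we output the instance induced by $U$. ∎

## 4 Kernel lower bound

The matching lower bound is known [2]. We include the short reduction to show that it also covers pseudo-split graphs. It relies on the following result of Dell and van Melkebeek [8]: for every $\varepsilon>0$, Vertex Cover has no generalized kernel of bitsize $O(k^{2-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

**Theorem 11.** *Let $0<\varepsilon<1$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, neither Split Vertex Deletion nor vertex deletion to pseudo-split graphs has a generalized kernel of bitsize $O(k^{2-\varepsilon})$. In particular, neither has a kernel with $O(k^{1-\varepsilon})$ vertices.*

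*Proof.* Given an instance $(G,k)$ of Vertex Cover with $k\le|V(G)|$, let $G'$ be the disjoint union of $G$ and a clique on $k+2$ vertices.

If $S$ is a vertex cover of $G$, then $G'-S$ is split, and hence pseudo-split. Conversely, suppose that $|S|\le k$ and that $G'-S$ has no induced $2K_2$. At least one edge of the added clique survives, so no edge of $G$ survives. Thus $S\cap V(G)$ is a vertex cover of $G$.

The reduction preserves $k$, which proves the first statement. The second follows by encoding a graph by its adjacency matrix. ∎

## 5 Conclusion

We have shown that Split Vertex Deletion has a kernel with $O(k)$ vertices and $O(k^2)$ bits. Both exponents are optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The kernel only deletes vertices, and it extends to all rigid labeling problems.

We have not determined the best constant. The maximum order of a critical graph that needs $k$ deletions lies between $2k+2$ and $13k$, and it would be interesting to know its exact growth.

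A second question is whether deletion to threshold graphs or to cographs has a linear-vertex kernel. The natural labelings for these classes use an unbounded number of parts, and two solutions can disagree on many vertices. Theorem 7 therefore does not apply to them directly.
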